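\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Mfr}{\mathfrak{M}}
\newcommand{\mfr}{\mathfrak{m}}
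\newcommand{\ver}{^{\langle r\rangle}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title{Syzygies of the Hilbert scheme of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 13D02, 14M15}
\keywords{Hilbert scheme of points, Grassmannian, syzygy}

\begin{document}

\begin{abstract}
We prove that every smooth Hilbert scheme of points $X^{[n]}$ satisfies Green's condition $(N_2)$ under the Grothendieck--Pl\"ucker embedding attached to a sufficiently positive line bundle on $X$. This is optimal: on a surface, $(N_3)$ fails for all $n\ge 12$, however positive the line bundle is. We also find all pairs $(\dim X,n)$ for which every condition $(N_p)$ is eventually satisfied. More generally, we show that in degree $r$ along the Hilbert--Chow fibers, the Hilbert schemes of a surface asymptotically satisfy $(N_p)$ for all $n$ if and only if $\Ocal(r)$ satisfies $(N_p)$ on all Grassmannians. As an application, the punctual Hilbert scheme of the plane satisfies $(N_2)$.
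\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth complex projective variety of dimension $m\ge1$, and let $X^{[n]}$ be its Hilbert scheme of $n$ points. By \cite{CG}, an $n$-very ample line bundle $L$ on $X$ gives the \textit{Grothendieck--Pl\"ucker embedding}
\[
 \varphi_L:X^{[n]}\hookrightarrow \Gr(H^0(L),n)\subset \PP\bigl({\textstyle\bigwedge^n}H^0(L)\bigr).
\]

Equations for such embeddings have been sought for a long time. Haiman and Sturmfels \cite{HS} and Evain and Roggero \cite{ER} gave equations for Hilbert schemes of projective space, and Alonso, Brachat and Mourrain \cite{ABM} found quadratic ones in the case of points. These equations define the Hilbert scheme as a scheme, which is weaker than generating its homogeneous ideal. Hauenstein, Manivel and Szendr\H{o}i \cite{HMS} studied the ideal in some small cases.

For syzygies, the model is the theorem of Green \cite{Green} and Ein--Lazarsfeld \cite{EL}: given $p$, every sufficiently positive line bundle satisfies $(N_p)$. It applies to symmetric products of curves; see Niu and Wei \cite{NW} for recent effective results on these varieties. It does not apply to $\varphi_L$ when $m,n\ge2$, because the fibers of the Hilbert--Chow morphism then contain lines for every choice of $L$. Yoon and Seo \cite{YS} nevertheless proved that $X^{[2]}$ satisfies $(N_p)$ for sufficiently positive $L$. They raised the general problem of which properties of $(X,L)$ are inherited by $X^{[n]}$.

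We study this problem for the conditions $(N_p)$ and an arbitrary number of points. Our first theorem covers all the cases in which $X^{[n]}$ is smooth.

\begin{thm}\label{thm:main1}
Assume that $m\le2$ or $n\le3$. If $L$ is sufficiently positive, then $\varphi_L$ satisfies $(N_2)$. That is, $X^{[n]}$ is projectively normal, its ideal is generated by quadrics, and the relations among the quadrics are generated by linear ones.
\end{thm}

One might expect $(N_p)$ for every $p$, as for two points. The second theorem shows that this almost never happens, and that $(N_2)$ is the best possible conclusion in Theorem~\ref{thm:main1}.

\begin{thm}\label{thm:main2}\leavevmode
\begin{enumerate}
\item If $m=1$, or $n\le2$, or $(m,n)=(2,3)$, then for each $p$ the embedding $\varphi_L$ satisfies $(N_p)$ for all sufficiently positive $L$.
\item In every other case, $(N_{10})$ fails for all sufficiently positive $L$.
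\item If $m\ge2$ and $n\ge12$, or if $m\ge5$ and $n\ge3$, then $(N_3)$ fails for all sufficiently positive $L$.
\end{enumerate}
\end{thm}

Grassmannians also satisfy $(N_2)$ and in general fail $(N_3)$. This agreement persists for other polarizations. Let $h:X^{[n]}\to X^{(n)}$ be the Hilbert--Chow morphism, let $L^{(n)}$ be the descent of $L^{\boxtimes n}$ to $X^{(n)}$, and let $\Ocal(1)=\det\Ocal_X^{[n]}$. For $r\ge1$ put
\[
 L_{n,r}=h^*L^{(n)}\otimes\Ocal(r),
\]
so that $L_{n,1}$ defines $\varphi_L$.

\begin{thm}\label{thm:main3}
Fix $r\ge1$ and $p\ge0$.
\begin{enumerate}
\item Assume that $m\le 2$ or $n\le3$. If $\Ocal(r)$ satisfies $(N_p)$ on $\Gr(\CC^e,n)$ for all $e>n$, then $L_{n,r}$ satisfies $(N_p)$ for all sufficiently positive $L$.
\item Assume that $m=2$. If $\Ocal(r)$ fails $(N_p)$ on $\Gr(\CC^e,a)$ and $n\ge\binom e2+a$, then $L_{n,r}$ fails $(N_p)$ for all sufficiently positive $L$.
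\end{enumerate}
\end{thm}

Thus, on any surface, $L_{n,r}$ asymptotically satisfies $(N_p)$ for all $n$ if and only if $\Ocal(r)$ satisfies $(N_p)$ on all Grassmannians. Manivel \cite{Man} proved that $\Ocal(r)$ satisfies $(N_r)$ on Grassmannians, and Ottaviani and Paoletti \cite{OP} proved that it fails $(N_{3r-2})$ on $\PP^2$ for $r\ge3$. This gives the following.

\begin{cor}
Let $X$ be a surface, fix $n$ and $r$, and let $L$ be sufficiently positive. Then $L_{n,r}$ satisfies $(N_r)$. If $n\ge4$ and $r\ge3$, it fails $(N_{3r-2})$.
\end{cor}

The positivity required of $L$ in these statements is not effective.

The main step is Theorem~\ref{thm:linear}: the section ring of the Hilbert scheme of $\Aff^m$, in the smooth cases, has a \textit{linear} resolution over a Pl\"ucker ring. To prove it, we view a finite subscheme as a vector space with some multilinear operations. Before any identities are imposed on the operations, the space of such structures has an explicit Koszul resolution. We bound the regularity of its pieces by Bott's theorem on a larger Grassmannian. The identities are then imposed by finite Koszul complexes. To return to $X$, we express Koszul cohomology through sheaves on products and apply Fujita's vanishing theorem, in the spirit of \cite{Green,ELY,CLPS}.

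The same method gives a statement without any positivity hypothesis. Let $Z_n$ be the variety of length $n$ subschemes of $\Aff^2$ supported at the origin. The line bundle $\Ocal(1)$ embeds it in $\PP^{c_n-1}$, where $c_n$ is the Catalan number \cite{Hai02}.

\begin{prop}\label{prop:punctual}
The variety $Z_n\subset\PP^{c_n-1}$ satisfies $(N_2)$ for all $n$, and fails $(N_3)$ for $n\ge12$.
\end{prop}

Section~\ref{sec:prelim} contains background on Hilbert schemes, regularity and Grassmannians. The linear resolution is constructed in Section~\ref{sec:linear}, and the three theorems above are proved in Section~\ref{sec:syzygies}. Section~\ref{sec:application} treats the punctual Hilbert scheme, and Section~\ref{sec:questions} lists some remaining problems.

\begin{notation}
The Grassmannian $\Gr(V,n)$ parametrizes $n$-dimensional quotients of $V$, and $S_\lambda$ is the Schur functor of a partition $\lambda$. A statement holds for \textit{sufficiently positive} $L$ if there is a line bundle $L_0$ such that it holds whenever $L\otimes L_0^{-1}$ is nef. The bundle $L_0$ may depend on all the other data. Complexes are indexed homologically, with $C[1]_i=C_{i-1}$.
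\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Hilbert scheme of points.}\label{subsec:hilb}
Write $\Qcal=\Ocal_X^{[n]}$ for the tautological bundle. Its determinant $\Ocal(1)$ is $h$-ample and $h$-generated. Suppose that $m\le2$ or $n\le3$. Then $X^{[n]}$ is smooth, $H^0(L_{n,1})=\bigwedge^nH^0(L)$, and $\omega_{X^{[n]}}=h^*\omega_X^{(n)}\otimes\Ocal(2-m)$; see \cite{CLPS}. Hence
\begin{equation}\label{eq:kodaira}
 R^ih_*\Ocal(k)=0\qquad(i\ge1,\ k\ge1).
\end{equation}
For $m\geq2$ this is relative Kodaira vanishing, and for $m=1$ the map $h$ is an isomorphism.

Given $z\in X^{(n)}$, choose an \'etale map to $\Aff^m$ from a neighborhood of the support of $z$ that is injective on the support. It identifies $(h,\Qcal)$, \'etale locally at $z$, with the corresponding pair for $\Aff^m$. We need two results about this model when $m=2$.

\begin{thm}[{\cite[Sections 2 and 3]{Hai02}; see also \cite{GH}}]\label{thm:haiman}
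Let $X=\Aff^2$.
\begin{enumerate}
\item For $c\ge0$, the bundle $\Qcal^{\otimes c}$ has no higher cohomology, and the map $H^0(\Ocal)\otimes\CC[x,y]^{\otimes c}\to H^0(\Qcal^{\otimes c})$ is surjective.
\item Write $\Qcal=\Ocal\oplus\Qcal'$ using the trace. Then $\Ocal_{Z_n}$ has a resolution whose $i$-th term is $\Qcal\otimes\bigwedge^i(\Qcal'\oplus\Ocal^{\oplus2})$.
\item The variety $Z_n$ is irreducible of dimension $n-1$, and $h^0(Z_n,\Ocal(k))=\frac1{kn+1}\binom{(k+1)n}{n}$ for $k\ge0$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Section 1.1]{GG}, \cite[Theorem 1.9]{Nak}}]\label{thm:ADHM}
Let $Q=\CC^n$. The $n^2$ equations $[B_1,B_2]+v\xi=0$ define a reduced complete intersection
\[
 \Mfr\subset\{(B_1,B_2,v,\xi)\}=\End(Q)^2\times Q\times Q^\vee .
\]
The open subset on which $v$ generates $Q$ under $B_1,B_2$ is the frame bundle of $\Qcal$ over $(\Aff^2)^{[n]}$.
\end{thm}

\subsection{Koszul cohomology and regularity.}
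For a graded $\Sym W$-module $N$, put $K_{p,q}(N;W)=\Tor_p^{\Sym W}(N,\CC)_{p+q}$. It is the homology of
\[
 {\textstyle\bigwedge^{p+1}}W\otimes N_{q-1}\to{\textstyle\bigwedge^{p}}W\otimes N_q\to{\textstyle\bigwedge^{p-1}}W\otimes N_{q+1}.
\]
We allow $W$ to have infinite dimension. A line bundle $\Lcal$ on a projective variety satisfies $(N_p)$ if these groups vanish in homological degrees at most $p$ and weights $q\ge2$, where $N=\bigoplus_{k\ge0}H^0(\Lcal^k)$ and $W=H^0(\Lcal)$. An embedding satisfies $(N_p)$ if it is linearly normal and its hyperplane bundle satisfies $(N_p)$.

Let $W\otimes\Ocal_Y\to\Lcal$ be a surjection on any variety $Y$, with kernel $M_W$. If $H^1(\Lcal^k)=0$, the exterior powers of this surjection give the usual formula (cf.~\cite[Section 1]{EL})
\begin{equation}\label{eq:kernel}
 K_{p,k+1}\Bigl(\bigoplus_{j\ge0} H^0(\Lcal^j);W\Bigr)=H^1\bigl(Y,{\textstyle\bigwedge^{p+1}}M_W\otimes\Lcal^k\bigr)\qquad(k\ge1).
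\end{equation}

Let $A$ be a connected graded algebra. All modules below are nonnegatively graded, but need not be finitely generated. For a bounded below complex $C$ of $A$-modules, define
\[
 \reg_AC=\sup\{j-i:\Tor_i^A(C,\CC)_j\ne0\}.
\]
A module has regularity at most $0$ exactly when it has a free resolution whose $i$-th term is generated in degrees at most $i$. We will use the following formal properties.
\begin{itemize}
\item[(R1)] We have $\reg C[1]=\reg C-1$. For an exact triangle $C'\to C\to C''$, we have $\reg C\le\max\{\reg C',\reg C''\}$.
\item[(R2)] We have $\reg C\le\sup_i(\reg C_i-i)$ and $\reg C\le\sup_i(\reg H_i(C)-i)$.
\item[(R3)] Upper bounds on regularity pass to direct summands, direct sums, and filtered colimits of pairs $(A,C)$.
\item[(R4)] If $A$ is Koszul, a module concentrated in degrees at most $k$ has regularity at most $k$.
\end{itemize}

\subsection{Syzygies of the Grassmannian.}
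Fix $n$, and let $A_V=\bigoplus_{k\ge0}S_{(k^n)}V$ be the \textit{Pl\"ucker ring} of $\Gr(V,n)$. It is a Koszul algebra. If $V$ has infinite dimension, then $A_V$ is the union of the rings $A_{V'}$ over the finite dimensional subspaces $V'\subset V$. For a graded module $N$, write $N\ver=\bigoplus_kN_{rk}$.

\begin{lem}\label{lem:transfer}
Suppose that $\Ocal(r)$ satisfies $(N_p)$ on $\Gr(\CC^e,n)$ for all $e>n$. Let $A=A_V$, and let $N$ be an $A$-module with $\reg_AN\le0$. Then $K_{s,q}(N\ver;A_r)=0$ for $s\le p$ and $q\ge2$.
\end{lem}

\begin{proof}
Since $A$ is Koszul, $A(-j)\ver$ has regularity at most $\lceil j/r\rceil$ over $A\ver$, by \cite[Theorem 3.5]{CDR} and (R3). Applying $(-)\ver$ to a minimal resolution of $N$ and using (R2), we get $\reg_{A\ver}N\ver\le0$. So $N\ver$ has a resolution whose $i$-th term is a sum of modules $A\ver(-j)$ with $j\le i$. Such a term contributes to $K_{s,q}(N\ver;A_r)$ through $K_{s-i,q+i-j}(A\ver;A_r)$. This group vanishes by the hypothesis and passage to the colimit.
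\end{proof}

For $r=1$, the next fact is attributed to Weyman in \cite[Remark 3.9]{EGHP}. We include a proof, based on Kostant's description of the equations of highest weight orbits \cite[Chapter 10, \S6.6]{Pro}.

\begin{prop}\label{prop:grass}
The line bundle $\Ocal(r)$ satisfies $(N_2)$ on every Grassmannian, for every $r\ge1$.
\end{prop}

\begin{proof}
Let $\lambda=(r^n)$ and $U=S_\lambda V$, and let $I\subset\Sym U$ be the ideal of $\Gr(V,n)$. On $U\otimes U$ consider the operator $\Theta=(\lambda,\lambda)-\sum_{a,b}E_{ab}\otimes E_{ba}$. Let $\Theta_{ij}$ be its action on the factors $i,j$ of $U^{\otimes k}$, and put $D=\sum_{i<j}\Theta_{ij}$.

The operator $D$ is an affine function of the Casimir element of $\mathfrak{gl}(V)$, so it commutes with each $\Theta_{ij}$. It is positive semidefinite for a unitary structure, and its kernel is the Cartan power $S_{k\lambda}V$. In particular, $\Theta$ is positive semidefinite, its kernel consists of symmetric tensors, and it is invertible on $I_2$. If $\pi:U^{\otimes k}\to\Sym^kU$ is the projection, then $I_k=\pi(DU^{\otimes k})$. This gives $(N_1)$.

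Let $N$ be the quotient of $I_2\otimes\Sym U$ by the submodule generated by the linear syzygies. We must show that $N\to I$ is injective. For $t\in U^{\otimes k}$, define $[t]_{ij}\in N_k$ as follows: apply $\Theta_{ij}$, multiply the factors $i,j$ to get an element of $I_2$, and multiply the remaining factors in $\Sym U$. The image of $[t]_{ij}$ in $I_k$ is $\pi(\Theta_{ij}t)$. The sum $\sum_{i<j}[t]_{ij}$ depends only on $\pi(t)$, and we call it $\phi(\pi t)$.

For $k=3$, the elements $[Dt]_{12}$ and $\phi(\pi\Theta_{12}t)$ have the same image in $I_3$, so they are equal. Multiplying by further factors, we obtain for any $k$ and $j\ge3$
\[
 [(\Theta_{1j}+\Theta_{2j})t]_{12}=[\Theta_{12}t]_{1j}+[\Theta_{12}t]_{2j}.
\]
Summing over $j$ gives
\begin{equation}\label{eq:casimir}
 [Dt]_{12}-\phi(\pi\Theta_{12}t)=\sum_{3\le i<j}\bigl([\Theta_{ij}t]_{12}-[\Theta_{12}t]_{ij}\bigr).
\end{equation}
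The right side lies in the submodule generated by the Koszul relations, that is, by the image of $\bigwedge^2I_2\subset I_2\otimes I_2$ in $N_4$.

We claim that this image is zero. Take $w\in\bigwedge^2I_2\subset U^{\otimes4}$, and apply \eqref{eq:casimir} to $t=\Theta_{12}^{-1}w$. Since $\pi w=0$, we find that $Dw$ and $(\Theta_{12}+\Theta_{34})w$ have the same image in $N_4$. Thus $D'w$ maps to zero, where
\[
 D'=D-\Theta_{12}-\Theta_{34}=\Theta_{13}+\Theta_{14}+\Theta_{23}+\Theta_{24}.
\]
The operator $D'$ preserves $\bigwedge^2I_2$. If $D'w=0$, then $\Theta_{13}w=\Theta_{23}w=0$ by positivity. Then $w$ is symmetric in the factors $2,3$, so $\Theta_{12}w=0$ and $w=0$. Hence $D'$ is invertible on $\bigwedge^2I_2$, which proves the claim.

Finally, any $z\in\ker(N_k\to I_k)$ has the form $[t]_{12}$ with $\pi\Theta_{12}t=0$. Now \eqref{eq:casimir} gives $Dz=0$. But $D\ge\Theta_{12}$ is invertible on $I_2\otimes U^{\otimes(k-2)}$, and therefore on the quotient representation $N_k$. So $z=0$.
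\end{proof}

\section{Linear resolutions over the Pl\"ucker ring}\label{sec:linear}

In this section $X=\Aff^m$. The evaluation map $\CC[x_1,\dots,x_m]\otimes\Ocal\to\Qcal$ makes
\[
 \Gamma_*(\Fcal)=\bigoplus_{k\ge0}H^0\bigl(X^{[n]},\Fcal(k)\bigr)
\]
a module over $A=A_{\CC[x_1,\dots,x_m]}$, for every coherent sheaf $\Fcal$.

\begin{thm}\label{thm:linear}
Assume that $m=2$, or that $m\ge2$ and $n\in\{2,3\}$. Then $\reg_A\Gamma_*(\Qcal^{\otimes c})\le0$ for all $c\ge0$.
\end{thm}

\subsection{Technical results.}
We begin with a consequence of standard monomial theory. The proof uses the method of Koszul filtrations; see \cite{HHR,CDR}.

\begin{lem}\label{lem:tableaux}
Let $E$ and $V$ be finite dimensional, with $\dim V>n$. Let $\mu$ be a partition and $b\ge0$. Let $N$ be the part of degree $b$ in $E$ of
\[
 \bigoplus_{k\ge\mu_1}S_{(k^n,\mu)}(E\oplus V),
\]
viewed as an $A_V$-module by Cartan multiplication. Then $\reg_{A_V}N\le\max\{\mu_1,b\}$.
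\end{lem}

\begin{proof}
Put $\ell=\max\{\mu_1,b\}$. If $\ell=0$ then $N=A_V$, so assume $\ell\ge1$. By (R1) and (R4), we may replace $N$ by $N_{\ge\ell}$.

Order a basis of $E\oplus V$ so that $E$ comes first. Realize $\bigoplus_\lambda S_\lambda(E\oplus V)$ as the algebra generated by the top-justified minors of a generic matrix. For a diagonal term order, its initial algebra has a basis of semistandard tableaux, which are multiplied by merging and sorting corresponding rows \cite[Chapter 14]{MS}. Let $A'$ and $N'$ be the initial algebra of $A_V$ and the initial module of $N$. Filtering the bar complex by the term order gives $\reg_{A_V}N\le\reg_{A'}N'$.

The algebra $A'$ is generated by the set $\Pcal$ of columns of length $n$ with entries from $V$, which is a lattice under entrywise comparison. The first column of a product of columns is their meet. So for a down-set $J\subset\Pcal$, the ideal $(J)$ is spanned by the tableaux whose first column lies in $J$. If $c$ is maximal in $J$, it follows that
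\[
 (J)/(J\setminus\{c\})\simeq\bigl(A'/(c'\in\Pcal:c'\not\ge c)\bigr)(-1).
\]
The set $\{c':c'\not\ge c\}$ is again a down-set. Induction on $i$, and then on $|J|$, shows that $\Tor_i^{A'}(A'/(J),\CC)$ is concentrated in degree $i$. Thus $\reg_{A'}A'/(J)\le0$ for every down-set $J$.

The module $N'$ has a basis of tableaux of shape $(k^n,\mu)$, with $k\ge\ell$, having exactly $b$ entries from $E$. Call the first $\ell$ columns of such a tableau its \textit{head}. The entries from $E$ fill a Young diagram with $b$ boxes, so they lie in the head. Since also $\ell\ge\mu_1$, all the remaining columns belong to $\Pcal$.

Let $\gamma$ consist of the top $n$ entries of the last column of the head. Multiplication by $c\in\Pcal$ leaves the head unchanged if $c\ge\gamma$. Otherwise it makes the head strictly smaller in the entrywise order. A total order on heads refining the entrywise order therefore gives a finite filtration of $N'$ by submodules, with quotients
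\[
 \bigl(A'/(c\in\Pcal:c\not\ge\gamma)\bigr)(-\ell).
\]
Each of these has regularity at most $\ell$.
\end{proof}

Let $Q=\CC^n$, and let $P_V=\Sym(V\otimes Q^\vee)$ be the coordinate ring of $\Hom(V,Q)$. For a $\GL(Q)$-equivariant $P_V$-module $N$, put
\[
 \Gamma(N)=\bigoplus_{k\ge0}\bigl(N\otimes(\det Q)^k\bigr)^{\GL(Q)}.
\]
This is an exact functor to modules over $\Gamma(P_V)=A_V$. The universal map $V\to Q$ defines a complex
\[
 \Sbb_V=[\,V\otimes P_V\to Q\otimes P_V\,]
\]
in homological degrees $1$ and $0$. The next proposition says that a factor $Q^\vee$ costs at most one unit of regularity, and that each factor $\Sbb_V$ cancels the cost of one $Q^\vee$.

\begin{prop}\label{prop:key}
Let $n<\dim V\le\infty$. For all $a,b,c\ge0$,
\[
 \reg_{A_V}\Gamma\bigl(\Sbb_V^{\otimes a}\otimes(Q^\vee)^{\otimes b}\otimes Q^{\otimes c}\bigr)\le\max\{0,b-a\}.
\]
\end{prop}

\begin{proof}
By (R3) we may assume that $\dim V<\infty$. The triangle $V\otimes P_V\to Q\otimes P_V\to\Sbb_V$ reduces us to $c=0$. Call the resulting complex $C_{a,b}$, and put $\rho=\max\{0,b-a\}$. We use induction on $a$.

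Let $E=\CC^b$ and $V'=E\oplus V$. Let $C$ be the part of $\Gamma(\Sbb_{V'}^{\otimes a})$ of weight $(1,\dots,1)$ for the diagonal torus of $\GL(E)$. It is a complex of $A_V$-modules.

\textit{Step 1: $\reg_{A_V}C\le\rho$.}
Let $\Scal$ be the universal subbundle on $\Gr(V',n)$. The terms of $\Sbb_{V'}^{\otimes a}$ involve only polynomial representations of $\GL(Q)$. By the Cauchy formula and the Borel--Weil--Bott theorem, the associated bundles twisted by $\Ocal(k)$, $k\ge0$, have no higher cohomology, and $\Gamma$ computes their sections. On the Grassmannian, $\Sbb_{V'}$ is quasi-isomorphic to $\Scal[1]$. Hence
\[
 H_{a-j}\bigl(\Gamma(\Sbb_{V'}^{\otimes a})\bigr)=\bigoplus_{k\ge0}H^j\bigl(\Gr(V',n),\Scal^{\otimes a}(k)\bigr).
\]
Decompose $\Scal^{\otimes a}$ into bundles $S_\mu\Scal$ with $|\mu|=a$, and apply Bott's theorem \cite[Corollary 4.1.9]{Wey} to the weight $(k^n,\mu)$.

For $j=0$ we obtain $\bigoplus_{k\ge\mu_1}S_{(k^n,\mu)}V'$ with Cartan multiplication. Lemma~\ref{lem:tableaux} gives $\reg H_a(C)\le\max\{a,b\}=a+\rho$.

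For $j>0$, consider the shifted weight
\[
 (k,\ k-1,\ \dots,\ k-n+1;\ \mu_1-n,\ \mu_2-n-1,\ \dots).
\]
Cohomology can occur only if its entries are distinct. The first $n$ entries are consecutive integers, so the cohomology then lies in degree $j=ns$, where $s$ is the number of later entries exceeding $k$. If $s\ge1$, then $\mu_s\ge k+n+s$, and so $a\ge s\mu_s\ge k+j$. Thus $H_{a-j}(C)$ is concentrated in degrees $k\le a-j$, and it has regularity at most $a-j$ by (R4). Step 1 now follows from (R2).

\textit{Step 2: comparison of $C$ with $C_{a,b}$.}
We have $P_{V'}=P_V\otimes P_E$, and a termwise split exact sequence
\[
 0\to\Sbb_V\otimes P_E\to\Sbb_{V'}\to E\otimes P_{V'}[1]\to0.
\]
It gives a filtration of $\Sbb_{V'}^{\otimes a}$ whose $i$-th quotient is a sum of $\binom ai$ copies of $\Sbb_V^{\otimes(a-i)}\otimes E^{\otimes i}\otimes P_E[i]$. The piece with $i=0$ is a subcomplex.

The part of weight $(1,\dots,1)$ in $E^{\otimes i}\otimes P_E$ is a sum of copies of $(Q^\vee)^{\otimes(b-i)}$. There is exactly one copy for $i=0$, and none for $i>b$. Therefore $C_{a,b}$ is a subcomplex of $C$, and $C/C_{a,b}$ is filtered by copies of $C_{a-i,b-i}[i]$ with $1\le i\le\min\{a,b\}$. By induction, $\reg(C/C_{a,b})\le\rho-1$. The triangle $(C/C_{a,b})[-1]\to C_{a,b}\to C$ finishes the proof.
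\end{proof}

\subsection{Spaces of multilinear operations.}
Let $W=\bigoplus_{s\ge0}W_s$ be a finite dimensional graded vector space with $0\ne W_0\ne W$. We think of $W_s$ as a space of $s$-ary operations. Put
\[
 F(-)=\bigoplus_{s\ge1}W_s\otimes(-)^{\otimes s},\qquad \Rep=\Hom(W_0,Q)\times\Hom(F(Q),Q).
\]
Let $V$ be the free algebra for these operations. It has a basis of finite planar rooted trees whose vertices with $s$ inputs are labeled by basis elements of $W_s$. It has infinite dimension and satisfies $V=W_0\oplus F(V)$. A point of $\Rep$ evaluates each tree to a vector of $Q$, so $\CC[\Rep]$ is an equivariant $P_V$-algebra.

\begin{prop}\label{prop:free}
For all $b,c\ge0$, we have
\[
 \reg_{A_V}\Gamma\bigl(\CC[\Rep]\otimes(Q^\vee)^{\otimes b}\otimes Q^{\otimes c}\bigr)\le b.
\]
\end{prop}

\begin{proof}
The space of pairs $(\pi:V\to Q,\ \theta:F(Q)\to Q)$ has coordinate ring $P_V\otimes\Sym(F(Q)\otimes Q^\vee)$. Inside it, $\Rep$ is defined by
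\[
 \pi|_{F(V)}-\theta\circ F(\pi)=0.
\]
These equations express the value of $\pi$ on a tree through $\theta$ and the values of $\pi$ on smaller trees. So they are part of a system of polynomial generators, and the Koszul complex
\[
 K=P_V\otimes\Sym(F(Q)\otimes Q^\vee)\otimes{\textstyle\bigwedge}(F(V)\otimes Q^\vee)
\]
is an equivariant resolution of $\CC[\Rep]$ over $P_V$.

Let $t$ be the sum of the degrees in the last two factors. The part of the differential coming from $\pi|_{F(V)}$ lowers $t$ by one, and the other part preserves $t$. Hence $t$ defines an exhaustive increasing filtration of $K$ by subcomplexes. Its $t$-th quotient is
\[
 \Sym^t_{P_V}(\Fbb\otimes Q^\vee),\qquad\text{where }\ \Fbb=\bigl[F(V)\otimes P_V\xrightarrow{F(\pi)}F(Q)\otimes P_V\bigr].
\]
In characteristic zero, this is a direct summand of $\Fbb^{\otimes t}\otimes(Q^\vee)^{\otimes t}$.

The map $\pi^{\otimes s}$ factors as $V^{\otimes s}\to Q\otimes V^{\otimes(s-1)}\to\dots\to Q^{\otimes s}$. By the octahedral axiom, $\Fbb$ is an iterated extension of complexes $Q^{\otimes i}\otimes\Sbb_V\otimes V^{\otimes j}$ in the equivariant homotopy category. Consequently $\Fbb^{\otimes t}\otimes(Q^\vee)^{\otimes(t+b)}\otimes Q^{\otimes c}$ is an iterated extension of direct sums of complexes
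\[
 \Sbb_V^{\otimes t}\otimes(Q^\vee)^{\otimes(t+b)}\otimes Q^{\otimes c'}.
\]
After applying $\Gamma$, these have regularity at most $b$ by Proposition~\ref{prop:key}, independently of $t$. We conclude by (R1) and (R3).
\end{proof}

\subsection{The proof of Theorem~\ref{thm:linear}.}
In each case we choose $W$ so that the free algebra $V$ surjects onto $\CC[x_1,\dots,x_m]$, compatibly with evaluation in $\Qcal$. A linear splitting makes $A$ a retract of $A_V$. For an $A$-module $N$, the group $\Tor^A(N,\CC)$ is then a direct summand of $\Tor^{A_V}(N,\CC)$. So it suffices to bound the regularity over $A_V$.

\textit{Case 1: $m=2$.}
Take $W_0=\CC$ and $W_1=\CC^2$. Then $V=\CC\langle x,y\rangle$ and $\Rep=\{(v,B_1,B_2)\}$. By Theorem~\ref{thm:ADHM}, the ring $\CC[\Mfr]$ has a Koszul resolution with $i$-th term
\[
 \CC[\Rep]\otimes\Sym Q\otimes{\textstyle\bigwedge^i}(Q\otimes Q^\vee).
\]
This term is a summand of a direct sum of modules $\CC[\Rep]\otimes(Q^\vee)^{\otimes i}\otimes Q^{\otimes c'}$. Proposition~\ref{prop:free} and (R2) give $\reg\Gamma(\CC[\Mfr]\otimes Q^{\otimes c})\le0$. It remains to examine the restriction map
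\begin{equation}\label{eq:restriction}
 \Gamma(\CC[\Mfr]\otimes Q^{\otimes c})\to\Gamma_*(\Qcal^{\otimes c}).
\end{equation}
The ring $H^0(\Ocal)$ is generated by the polarized power sums $\tr(B_1^iB_2^j)$, and $\det Q$ is a summand of $Q^{\otimes n}$. So \eqref{eq:restriction} is surjective by Theorem~\ref{thm:haiman}(1).

An element of degree $k\ge1$ on the left is an equivariant map $\psi:\Mfr\to Q^{\otimes c}\otimes(\det Q)^k$. Let $z\in\Mfr$ be a point at which $v$ generates a proper subspace $Q'\subset Q$. Let $g_t$ act by $1$ on $Q'$ and by $t^{-1}$ on a complement. Then $\lim_{t\to0}g_tz$ exists, while all weights of $g_t$ on the target of $\psi$ are negative. Hence $\psi(z)=0$. If $\psi$ also vanishes on the frame bundle, then $\psi=0$, because $\Mfr$ is reduced. The kernel of \eqref{eq:restriction} is thus concentrated in degree $0$, and the result follows from (R1) and (R4).

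\textit{Case 2: $n\in\{2,3\}$ and $m\ge2$.}
Take $W_0=\CC^{m+1}$ and $W_2=\CC$. A point of $\Rep$ consists of vectors $u,x_1,\dots,x_m\in Q$ and a bilinear product on $Q$. Let $Y_1\subset\Rep$ be the locus where the product is commutative with unit $u$. Its equations form the representation $(\bigwedge^2Q\oplus Q)\otimes Q^\vee$. They force $u\ne0$, and for fixed $u\ne0$ they are independent affine linear conditions on the product. So $Y_1$ is a smooth complete intersection. Its Koszul resolution and Proposition~\ref{prop:free} give
\begin{equation}\label{eq:Y1}
 \reg\Gamma(\CC[Y_1]\otimes Q^{\otimes c})\le0\qquad(c\ge0).
\end{equation}

Let $Y\subset Y_1$ be the subscheme where the product is associative. If $n=2$, then $Y=Y_1$. Suppose that $n=3$. Over $Y_1$, the trace of multiplication splits the equivariant bundle $Q\otimes\Ocal$ as $\Ocal u\oplus Q_0$. For $\alpha,\beta\in Q_0$, write
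\[
 \alpha\beta=\lambda(\alpha,\beta)u+\nu_\alpha(\beta),\qquad \nu_\alpha(\beta)\in Q_0.
\]
A point of $Y_1$ is then given by the vectors $u,x_1,\dots,x_m$, a complement $Q_0$ of $\CC u$, an arbitrary $\lambda\in\Sym^2Q_0^\vee$, and an element $\nu$ of the four dimensional space of commutative products on $Q_0$ with $\tr\nu_\alpha=0$ for all $\alpha$. By \cite[Theorem 2.7]{Mir}, associativity is equivalent to
\[
 \lambda(\alpha,\beta)=\tr(\nu_\alpha\nu_\beta).
\]
Hence $Y$ is smooth, and it is the zero scheme of a regular section of $\Sym^2Q_0^\vee$. The terms $\bigwedge^i\Sym^2Q_0$ of its Koszul resolution are equivariant summands of $Q^{\otimes2i}\otimes\Ocal$. By (R2), the bound \eqref{eq:Y1} holds with $Y$ in place of $Y_1$.

The frame bundle of $\Qcal$ is the open subset of $Y$ where $x_1,\dots,x_m$ generate the algebra. Every algebra of dimension at most $3$ is generated by one element, except $\CC[x,y]/(x,y)^2$. The exception occurs on the locus $\nu=0$, of codimension $4$. For an algebra generated by one element, the $m$-tuples that do not generate it have codimension at least $m$. So the complement of the frame bundle has codimension at least $2$ in the smooth variety $Y$. Therefore $\Gamma(\CC[Y]\otimes Q^{\otimes c})=\Gamma_*(\Qcal^{\otimes c})$, which completes the proof.\qed

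\section{Syzygies of the Hilbert scheme of points}\label{sec:syzygies}

\subsection{A local criterion.}
Let $f:Y\to Z$ be a projective morphism of varieties. Let $\Lcal$ be an $f$-ample and $f$-generated line bundle with $R^if_*\Lcal^k=0$ for $i,k\ge1$. For an affine open set $U\subset Z$, put $Y_U=f^{-1}(U)$. Choose a linear map $W\to H^0(Y_U,\Lcal)$ whose image generates the target as an $\Ocal(U)$-module.

\begin{defn}
We say that $\Lcal$ satisfies \textit{relative $(N_p)$} if for every $U$,
\begin{equation}\label{eq:relative}
 H^1\bigl(Y_U,{\textstyle\bigwedge^t}M_W\otimes\Lcal^k\bigr)=0\qquad(0\le t\le p+1,\ k\ge1).
\end{equation}
\end{defn}

For a second choice $W'$, we have $M_{W\oplus W'}\simeq M_W\oplus(W'\otimes\Ocal)$, so the condition does not depend on $W$. The groups in \eqref{eq:relative} commute with flat base change on $U$. Hence the condition is local on $Z$ for the smooth topology.

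\begin{prop}\label{prop:local-global}
Assume that $Z$ is projective. If $\Lcal$ satisfies relative $(N_p)$, then $\Lcal_H=\Lcal\otimes f^*H$ satisfies $(N_p)$ for all sufficiently positive $H$. Otherwise, $\Lcal_H$ fails $(N_p)$ for all sufficiently positive $H$.
\end{prop}

\begin{proof}
Let $\Ecal=f_*\Lcal$, and let $\gamma:Y\to Y\times Z$ be the graph of $f$. Define a sheaf $\Mcal$, flat over $Y$, by
\[
 0\to\Mcal\to\Ocal_Y\boxtimes\Ecal\to\gamma_*\Lcal\to0.
\]
For sufficiently positive $H$, the sheaf $\Ecal\otimes H$ is globally generated and has no higher cohomology. Then $R\pr_{Y*}(\Mcal\otimes H)$ is the kernel bundle $M$ of the complete linear system $|\Lcal_H|$.

Fix $0\le t\le p+1$. Take the tensor product of the $t$ pullbacks of $\Mcal$ to $Y\times Z^t$, push it forward to $Y\times Z^{(t)}$, and let $\Ncal_t$ be the alternating part. The K\"unneth formula over $Y$ gives $R\pr_{Y*}(\Ncal_t\otimes H^{(t)})=\bigwedge^tM$. Thus
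\begin{equation}\label{eq:global}
 H^1\bigl(Y,{\textstyle\bigwedge^t}M\otimes\Lcal_H^k\bigr)=H^1\bigl(Y\times Z^{(t)},\Ncal_t\otimes(\Lcal_H^k\boxtimes H^{(t)})\bigr).
\end{equation}
The coherent sheaves $\Fcal^i_{t,k}=R^i(f\times\mathrm{id})_*(\Ncal_t\otimes\Lcal^k)$ on $Z\times Z^{(t)}$ do not depend on $H$.

Choose an ample $H_0$ such that $\Lcal_{H_0}$ is ample, and apply Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz} to $\Lcal_{H_0}\boxtimes H_0^{(t)}$. We get $k_0\geq1$ such that \eqref{eq:global} vanishes whenever $k\ge k_0$ and $H\otimes H_0^{-k_0}$ is nef. Increasing $k_0$, we also have $\Fcal^1_{t,k}=0$ for $k\ge k_0$.

For the finitely many $1\le k<k_0$ and sufficiently positive $H$, all the sheaves $\Fcal^i_{t,k}\otimes(H^k\boxtimes H^{(t)})$ are globally generated and have no higher cohomology, again by Fujita's theorem. By the Leray spectral sequence, \eqref{eq:global} then vanishes if and only if $\Fcal^1_{t,k}=0$. The case $t=0$ shows that $H^1(\Lcal_H^k)=0$ for all $k\ge1$. So by \eqref{eq:kernel}, $\Lcal_H$ satisfies $(N_p)$ if and only if $\Fcal^1_{t,k}=0$ for all $t\le p+1$ and $k\ge1$.

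Every finite subset of $Z$ lies in an affine open set $U$, so the affine sets $U\times U^{(t)}$ cover $Z\times Z^{(t)}$. The direct image of $\Mcal|_{Y_U\times U}$ on $Y_U$ is $M_W$, where $W=H^0(Y_U,\Lcal)$. Therefore
\[
 H^0(U\times U^{(t)},\Fcal^1_{t,k})=H^1\bigl(Y_U,{\textstyle\bigwedge^t}M_W\otimes\Lcal^k\bigr),
\]
which is the group in \eqref{eq:relative}.
\end{proof}

By \eqref{eq:kodaira}, the proposition applies to $h$ and $\Ocal(r)$ whenever $X^{[n]}$ is smooth. Note that $H=L^{(n)}$ is sufficiently positive when $L$ is.

\subsection{The proofs of Theorems~\ref{thm:main1} and \ref{thm:main3}.}
Let $R=\Gamma_*(\Ocal)$ be the section ring of $(\Aff^m)^{[n]}$, and let $A$ be the Pl\"ucker ring of Section~\ref{sec:linear}.

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
(1) By Proposition~\ref{prop:local-global} and Section~\ref{subsec:hilb}, it suffices to prove relative $(N_p)$ for $\Ocal(r)$ when $X=\Aff^m$. If $m=1$ or $n=1$, then $h$ is an isomorphism and this is clear. Otherwise $\reg_AR\le0$ by Theorem~\ref{thm:linear}. In particular, $R$ is generated in degree $0$ as an $A$-module, so we may take $W=A_r$ in \eqref{eq:relative}. The required vanishing follows from Lemma~\ref{lem:transfer} and \eqref{eq:kernel}.

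(2) First let $n=n_0=\binom e2+a$, and work on $\Aff^2$. The ideals of colength $n_0$ between $\mfr^e$ and $\mfr^{e-1}$ form a copy of $G=\Gr(\CC^e,a)$ in the Hilbert scheme.

Give $A$ and $R$ a second grading, called weight, by the degree in $x,y$. Let $w$ be the lowest weight in $A_1=\bigwedge^{n_0}\CC[x,y]$. Then the lowest weight in $A_k$ is $kw$, and the corresponding weight space is
\[
 (\det\CC[x,y]_{<e-1})^k\otimes S_{(k^a)}\CC[x,y]_{e-1}=H^0(G,\Ocal(k)).
\]
We have $R_k=R_0A_k$, and $R_0$ has only positive weights apart from the constants. So $R_k$ has no weights below $kw$, and its part of weight $kw$ is a quotient of $H^0(G,\Ocal(k))$. Restriction to $G$ shows that it equals $H^0(G,\Ocal(k))$.

Consequently, the part of weight $(s+q)rw$ in the complex computing $K_{s,q}(R\ver;A_r)$ is the corresponding complex for $(G,\Ocal(r))$. By hypothesis and \eqref{eq:kernel}, one of the groups \eqref{eq:relative} is nonzero. It is a graded $R_0$-module, so its support contains the cycle $n_0[0]$. Thus relative $(N_p)$ fails at this cycle.

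Now let $X$ be any surface and $n\ge n_0$. Consider a cycle $n_0[x_0]+[x_1]+\dots+[x_{n-n_0}]$ with distinct points $x_i$. \'Etale locally at this cycle, $(h,\Ocal(r))$ is the product of the preceding model with a smooth variety. So relative $(N_p)$ fails there, and Proposition~\ref{prop:local-global} applies.
\end{proof}

Theorem~\ref{thm:main1} follows from Theorem~\ref{thm:main3}(1) and Proposition~\ref{prop:grass}, with $r=1$ and $p=2$.

\subsection{The proof of Theorem~\ref{thm:main2}.}\label{subsec:main2}
For (1), we prove relative $(N_p)$ for all $p$ when $X=\Aff^m$. Choose $W$ of finite dimension. The exact complex
\[
 \cdots\to{\textstyle\bigwedge^{t+2}}W\otimes\Ocal(-2)\to{\textstyle\bigwedge^{t+1}}W\otimes\Ocal(-1)\to{\textstyle\bigwedge^t}M_W\to0
\]
reduces \eqref{eq:relative} to
\begin{equation}\label{eq:small}
 H^i\bigl((\Aff^m)^{[n]},\Ocal(j)\bigr)=0\qquad(i\ge1,\ j\ge1-i).
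\end{equation}
If $m=1$ or $n=1$, the Hilbert scheme is affine. If $n=2$, it is the product of $\Aff^m$ with the total space of $\Ocal_{\PP^{m-1}}(-2)$. Then \eqref{eq:small} follows from $H^i(\PP^{m-1},\Ocal(j+2s))=0$ for $s\ge0$. This recovers \cite[Theorem 1.2]{YS}.

Let $(m,n)=(2,3)$. The canonical bundle is trivial, so \eqref{eq:small} holds for $j\ge0$ by \eqref{eq:kodaira} and Grauert--Riemenschneider vanishing. The fibers of $h$ have dimension at most $2$, so only $j=-1$ remains. The sheaf $Rh_*\Ocal(1)=h_*\Ocal(1)$ is the module of alternating polynomials. It is a summand of a polynomial ring, hence a maximal Cohen--Macaulay module on the symmetric product. Grothendieck duality now gives $R^ih_*\Ocal(-1)=0$ for $i\ge1$. This proves (1).

For (2) and (3), the Hilbert scheme may be singular, and we use linear sections.

\begin{lem}\label{lem:section}
Let $Y$ be a closed subscheme of a projective space. Suppose that a linear subspace meets $Y$ set-theoretically in an irreducible variety $Z$. If $Z$ has codimension $c\ge1$ in its span and $\deg Z\ge c+2$, then $Y$ fails $(N_c)$.
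\end{lem}

\begin{proof}
A general $c$-plane in the span of $Z$ meets $Y$ in a finite scheme of length at least $c+2$. If $Y$ satisfied $(N_c)$, this length would be at most $c+1$ by \cite[Theorem 1.1]{EGHP}.
\end{proof}

We identify $\xi\in X^{[n]}$ with the line $\bigwedge^nH^0(L|_\xi)^\vee\subset\bigwedge^nH^0(L)^\vee$. Let $T\subset X$ be a finite subscheme, and let $x_1,\dots,x_{n-n_0}$ be distinct points outside $T$, with evaluation functionals $\epsilon_i$. For sufficiently positive $L$, the scheme $T\cup\{x_i\}$ imposes independent conditions on $H^0(L)$ and is cut out by sections of $L$. The linear space
\[
 \Pi_T=\epsilon_1\wedge\dots\wedge\epsilon_{n-n_0}\wedge{\textstyle\bigwedge^{n_0}}H^0(L|_T)^\vee
\]
then meets $X^{[n]}$ exactly in the subschemes $\xi\cup\{x_1,\dots,x_{n-n_0}\}$ with $\xi\subset T$ of length $n_0$. Part (2) splits into two cases.

\textit{Case 1: $m=2$ and $n\ge4$.}
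Take $n_0=4$ and $\Ocal_T=\CC[x,y]/\mfr^4$. The intersection is $Z_4$. By Theorem~\ref{thm:haiman}(3), this is a threefold with Hilbert function $(4k+4)(4k+3)(4k+2)/24$. It has degree $16$, and its span has dimension at most $13$. So $(N_{10})$ fails by Lemma~\ref{lem:section}.

\textit{Case 2: $m\ge3$ and $n\ge3$.}
Take $n_0=3$ and $\Ocal_T=\CC[x,y,z]/\mfr^3$, and trivialize $L|_T$. Consider the subspace of $\Pi_T$ of weight $3$ for the grading of $\Ocal_T$. It meets $X^{[n]}$ in the graded quotient algebras of $\Ocal_T$ with Hilbert function $(1,1,1)$. These are parametrized by their tangent directions $\tau\in\PP^2$. Their Pl\"ucker coordinates are the products $\ell(\tau)q(\tau)$, with $\ell$ linear and $q$ quadratic. So the intersection is the cubic Veronese surface, of degree $9$ in $\PP^9$. Hence $(N_7)$ fails, and (2) is proved.

For (3), choose an $\mfr$-primary ideal $K\subset\Ocal_{X,x_0}$ of colength $n-2$ with at least five minimal generators. If $m\ge5$, any ideal of this colength will do. If $m\ge2$ and $n\ge12$, take
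\begin{equation}\label{eq:ideal}
 K=(x^{n-8},\ x^3y,\ x^2y^2,\ xy^3,\ y^4),
\end{equation}
together with the remaining local coordinates. Choose $\mfr K\subset J\subset K$ with $\dim K/J=5$. Every subspace between $J$ and $K$ is an ideal, and those of colength $n$ form a copy of $\Gr(\CC^5,2)$ in $X^{[n]}$.

For sufficiently positive $L$, this copy consists of all codimension $n$ subspaces of $H^0(L)$ lying between $H^0(L\otimes J)$ and $H^0(L\otimes K)$. It is therefore a linear section of $\Gr(H^0(L),n)$, and hence of $X^{[n]}$. It has codimension $3$ and degree $5$ in its span $\PP^9$. So $(N_3)$ fails by Lemma~\ref{lem:section}, as it does for Grassmannians in \cite[Proposition 3.8]{EGHP}.\qed

\section{Application}\label{sec:application}

So far we have used only the case $c=0$ of Theorem~\ref{thm:linear}. The general case controls any subscheme whose structure sheaf is resolved by tensor powers of $\Qcal$, and the punctual Hilbert scheme is one of these.

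\begin{proof}[Proof of Proposition~\ref{prop:punctual}]
Each term of the resolution in Theorem~\ref{thm:haiman}(2) is a summand of a sum of tensor powers of $\Qcal$. The same is true of its twists by $\Ocal(k)$ for $k\ge0$, so these have no higher cohomology. Thus the resolution remains exact after applying $\Gamma_*$. By Theorem~\ref{thm:linear} and (R2), the ring $N=\Gamma_*(\Ocal_{Z_n})$ satisfies $\reg_AN\le0$.

Since $N_0=\CC$, the map $A\to N$ is surjective. Lemma~\ref{lem:transfer} and Proposition~\ref{prop:grass} give $K_{s,q}(N;A_1)=0$ for $s\le2$ and $q\ge2$. A splitting of $A_1\to N_1$ exhibits $K_{s,q}(N;N_1)$ as a direct summand of this group. Hence $Z_n$ satisfies $(N_2)$.

For $n\ge12$, the copy of $\Gr(\CC^5,2)$ built from \eqref{eq:ideal} is a linear section of $Z_n$. So $(N_3)$ fails by Lemma~\ref{lem:section}.
\end{proof}

\section{Open questions}\label{sec:questions}

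For a surface, let $p(n)$ be the supremum of the integers $p$ such that $\varphi_L$ satisfies $(N_p)$ for sufficiently positive $L$. By Proposition~\ref{prop:local-global}, it is independent of the surface and nonincreasing in $n$. We have shown that $p(n)=\infty$ for $n\le3$, that $2\le p(n)\le10$ for $4\le n\le11$, and that $p(n)=2$ for $n\ge12$.

\begin{ques}
What is $p(n)$ for $4\le n\le11$? In particular, does $(N_3)$ hold for eleven points?
\end{ques}

Our argument loses effectivity in Proposition~\ref{prop:local-global}. The next question extends one asked in \cite{YS} for two points.

\begin{ques}
Is there $d_0=d_0(m,n)$ such that Theorem~\ref{thm:main1} holds for $L=\omega_X\otimes H^d\otimes P$ whenever $H$ is very ample, $P$ is nef and $d\ge d_0$?
\end{ques}

Proposition~\ref{prop:free} holds for every $n$. To use it for singular Hilbert schemes, one would need to control both the syzygies of the associativity equations and the sections that do not extend from the frame bundle.

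\begin{ques}
Let $m\ge3$ and $n\ge4$. Does $\varphi_L$ satisfy $(N_2)$, or at least $(N_1)$, for sufficiently positive $L$?
\end{ques}

\end{document}
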